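\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{thmintro}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\M{\widetilde M}
\newcommand\orb{\mathcal O}
\newcommand\flot{\phi^t}
\newcommand\wh[1]{\widehat{#1}}
\newcommand\htop{h_{\mathrm{top}}}
\DeclareMathOperator{\LC}{LC}

\title{Growth and distribution of freely homotopic periodic orbits of Anosov flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

This article is about the periodic orbits of an Anosov flow that belong to one free homotopy class. For every Anosov flow on a closed $3$-manifold, we find how fast their number grows and how they are distributed. We then count the classes themselves.

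\subsection*{Counting periodic orbits}

A topologically mixing Anosov flow has asymptotically $e^{\htop T}/(\htop T)$ closed orbits of period at most $T$ \cite{Margulis,PP}, and they equidistribute to the measure of maximal entropy \cite{Bowen}. Katsuda and Sunada \cite{KS} later counted the orbits in a homology class.

For a geodesic flow in negative curvature, a free \emph{homotopy} class contains at most one closed orbit. Fenley \cite{Fen94} discovered that the opposite happens for skewed $\R$-covered Anosov flows on hyperbolic $3$-manifolds, where a class that contains one closed orbit contains infinitely many. Infinite classes also occur on toroidal manifolds, and for flows that are not $\R$-covered \cite{BF17,PZ}.

Barthelm\'e's thesis \cite{Thesis} ends with two groups of questions. The first asks whether skewed flows are orbit equivalent to contact flows, and Marty \cite{Marty} proved that they are. The second asks for an asymptotic equivalent of the number of closed orbits in a free homotopy class. It includes a question of Crampon: do the averages over such a class converge, is the limit ergodic, and what is its entropy?

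Let us write $\ell(\alpha)$ for the period of a closed orbit $\alpha$, which may be multiply covered, and $\delta_\alpha$ for the invariant measure of mass $\ell(\alpha)$ that it carries. Given a free homotopy class, let $N(T)$ be the number of its closed orbits of period at most $T$, and set
\[
 \mu_T:=\frac1{N(T)}\sum_{\ell(\alpha)\le T}\frac{\delta_\alpha}{\ell(\alpha)},
\]
where $\alpha$ runs over the class. The best earlier results are due to Barthelm\'e and Fenley \cite{BF17}. For an infinite class they bound $N(T)$ from below by a multiple of $\log T$. From above they bound it by a multiple of $\log T$, $\sqrt T$ or $T$, according to the JSJ decomposition. These bounds do not give an equivalent, even on hyperbolic manifolds. We obtain one in all cases.

\begin{thmintro}\label{thm:main}
Let $\flot$ be an Anosov flow on a closed $3$-manifold, and consider a free homotopy class that contains infinitely many closed orbits. There exists $c>0$ such that either
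\[
 N(T)=c\log T+O(1)\qquad\text{or}\qquad N(T)\sim cT .
\]
Furthermore, $\mu_T$ converges weakly as $T\to\infty$, and its limit has zero entropy.
\end{thmintro}

Note that we assume neither transitivity nor orientability. Both alternatives occur (Remark \ref{rem:examples}).

\subsection*{Strings and their limits}

Up to finitely many orbits, an infinite class is obtained by taking every other term in finitely many \emph{strings}. These are sequences of closed orbits in which consecutive terms are the two corners of a lozenge (Definition \ref{def:string}). Theorem \ref{thm:main} comes from a description of each string. We call a minimal set \emph{exceptional} if it is not a closed orbit.

\begin{thmintro}\label{thm:string}
Let $(\alpha_n)_{n\ge0}$ be a string of an Anosov flow on a closed $3$-manifold $M$. There exist $r\geq 1$ and non-zero finite invariant measures $m_j$, $j\in\Z/r\Z$, such that one of the following holds as $n\to\infty$ with $n\equiv j$.
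\begin{enumerate}[(i)]
\item $\delta_{\alpha_n}/\lambda^n\to m_j$, where $\lambda>1$ is an algebraic unit. Each $m_j$ is carried by finitely many exceptional minimal sets, which are uniquely ergodic and have zero entropy.
\item $\delta_{\alpha_n}/n\to m_j$. Each $m_j$ is carried by finitely many closed orbits, and $\pi_1(M)$ contains $\Z^2$.
\end{enumerate}
\end{thmintro}

\subsection*{Hyperbolic manifolds}

In the setting of the original questions, one constant governs all the classes. We say that a flow is \emph{oriented} if its strong stable and unstable bundles are orientable.

\begin{thmintro}\label{thm:hyperbolic}
Let $\flot$ be an oriented skewed $\R$-covered Anosov flow on a closed hyperbolic $3$-manifold. There exist an algebraic unit $\lambda>1$, a constant $C$, and two disjoint sets $X^+$ and $X^-$, each a finite union of uniquely ergodic exceptional minimal sets, with the following properties. For every free homotopy class containing a closed orbit, if $\ell_0$ is the least period in the class, then
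\[
 \left|N(T)-\frac{\log (T/\ell_0)}{\log\lambda}\right|\le C\qquad\text{for all }T\ge \ell_0,
\]
and the limit of $\mu_T$ gives mass $1/2$ to each of $X^+$ and $X^-$.
\end{thmintro}

So the limit in Crampon's question exists, has zero entropy, and is never ergodic. In \cite{Thesis} the orbits are ordered by their position in the chain of lozenges instead of by their period. The proof gives the same conclusions for these averages, once they are normalized.

\subsection*{Counting free homotopy classes}

Answering a question of Plante and Thurston, Barthelm\'e and Fenley \cite{BF17} showed that the number of classes represented by orbits of period at most $T$ grows exponentially, at rate $\htop$ if the flow is transitive. We again find an equivalent.

\begin{thmintro}\label{thm:classes}
Let $\flot$ be an oriented, topologically mixing Anosov flow on a closed $3$-manifold that is not Seifert fibered. The number of free homotopy classes that contain a closed orbit of period at most $T$ is asymptotic to $e^{\htop T}/(\htop T)$.
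\end{thmintro}

\subsection*{The analogy with mapping classes}

A string behaves like the sequence of images of a closed curve under a mapping class of a surface \cite{FLP}. Its terms get longer while their self-linking number stays the same, so they accumulate on an analogue of a geodesic lamination. The two cases of Theorem \ref{thm:string} correspond to pseudo-Anosov components and to Dehn twists.

For skewed flows this analogy is due to Thurston \cite{Thurston}. His work on slitherings contains invariant laminations, projectively invariant transverse measures and linking numbers; see also \cite{Calegari,Fen02}. The sets $X^\pm$ are the counterpart of his laminations, although we do not use his construction. Our linking form is a version of Bonahon's intersection form \cite{Bonahon}, and a related one appears in \cite{Marty}. Passing from a self-induced system to a substitution is a known step \cite{DOP}. The main new point is that the closure of a single string, in an arbitrary Anosov flow, has a finite and self-similar structure.

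\subsection*{Structure of this article}

Section \ref{sec:def} recalls what we use from the work of Barbot and Fenley. Section \ref{sec:closure} extends the map $\alpha_n\mapsto\alpha_{n+1}$ to the closure of a string. Sections \ref{sec:unlinked} and \ref{sec:attraction} describe the sets on which a string accumulates. Theorems \ref{thm:main} and \ref{thm:string} are proved in Section \ref{sec:growth}, Theorem \ref{thm:hyperbolic} in Section \ref{sec:hyp}, and Theorem \ref{thm:classes} in Section \ref{sec:classes}.

\section{Definitions}\label{sec:def}

\subsection{Orbit space and lozenges}

Throughout, $\flot$ is a smooth Anosov flow on a closed connected $3$-manifold $M$, and $\Gamma=\pi_1(M)$. The space $\orb$ of orbits in the universal cover $\M$ is a plane with two transverse $\Gamma$-invariant foliations \cite{Barbot,Fen94}. For a flow-invariant set $Y\subset M$, we write $\wh Y\subset\orb$ for the corresponding $\Gamma$-invariant set.

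We draw the stable leaf $H(p)$ of a point $p\in\orb$ horizontally and its unstable leaf $V(p)$ vertically, and we orient both foliations. The flow is oriented when $\Gamma$ preserves the two orientations. This always holds on a cover of degree at most four.

A \emph{box} is an open subset of $\orb$ with coordinates $(s,t)\in(0,1)^2$ in which the leaves are the horizontal and vertical lines, with their usual orientations. A \emph{rectangle} is a subset $[s_1,s_2]\times[t_1,t_2]$ of a box; it may be degenerate. We identify a small box with a disc transverse to the flow whose closure is embedded in $M$.

\begin{defin}
We write $p<q$ if $p$ is the lower left corner and $q$ the upper right corner of a non-degenerate rectangle. Two points are \emph{linked} if $p<q$ or $q<p$. We set
\[
 L^+(p):=\{q\mid p<q\},\qquad L^-(p):=\{q\mid q<p\}.
\]
If $L^+(p)=L^-(q)$, this set is a \emph{positive lozenge} with \emph{corners} $p$ and $q$, and we write $q=\eta p$. \emph{Negative} lozenges are defined by reversing the orientation of one foliation.
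\end{defin}

These are Fenley's lozenges, without their sides and corners. A lozenge is a box. If $q=\eta p$, the vertical leaves that cross the lozenge are those that meet the right half-leaf of $p$, and also those that meet the left half-leaf of $q$. The same holds with the two foliations exchanged, and $H(p)\cap V(q)=V(p)\cap H(q)=\emptyset$.

Being linked is an open condition. The map $\eta$ is only partially defined. It is injective and has no periodic point, and it commutes with $\Gamma$ if the flow is oriented.

A leaf is \emph{branching} if it is not separated from some other leaf in the leaf space. We will use the following facts.

\begin{thm}[Barbot, Fenley]\label{thm:facts}
\begin{enumerate}
\item A horizontal and a vertical leaf meet at most once. The leaves with non-trivial stabilizer are dense in each foliation, and each contains exactly one periodic point. The stabilizer of a periodic point is cyclic, with a generator that contracts one of its leaves and expands the other. The $\Gamma$-orbit of a periodic point is closed and discrete \cite{Barbot,Fen94,BBM}.
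\item Two fixed points of an element $g\ne1$ are joined by a finite chain of lozenges whose corners are fixed by $g$. The two corners of such a lozenge are translated by $g$ in opposite directions along the flow \cite{Fen95}.
\item There are finitely many branching leaves modulo $\Gamma$. Each contains a periodic point, which is a corner of a lozenge that shares a side with another lozenge. Conversely, if two lozenges share a side, then the two corners that they do not share lie on branching leaves \cite{Fen98}.
\item If there is a lozenge, then there is no non-degenerate horizontal segment such that the upper (or the lower) half-leaves of its points all meet the same horizontal leaves. The same holds with the foliations exchanged \cite{Fen98}.
\item There is a uniform bound on the Hausdorff distance in $\M$ between the two corners of a lozenge with periodic corners \cite[Section 5]{Fen16}.
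\end{enumerate}
\end{thm}

\begin{lem}\label{lem:eta}
\begin{enumerate}[(a)]
\item If $\eta p$ is defined, then $p<q$ if and only if $q<\eta p$. If $\eta q$ is also defined, this is equivalent to $\eta p<\eta q$.
\item Suppose that $p,p'$ lie in a box, and that $\eta p,\eta p'$ lie in a box. Then $s(\eta p')-s(\eta p)$ has the sign of $t(p')-t(p)$, and $t(\eta p')-t(\eta p)$ has the sign of $s(p')-s(p)$.
\item A point of a positive lozenge is not a corner of a negative lozenge, and vice versa.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is the definition, applied first to $p$ and then to $q$.

For (b), take a horizontal leaf that crosses the first box above $p$ and $p'$, and follow it to the right. Then $V(\eta p)$ is the first vertical leaf we reach that misses $H(p)$. So it depends only on $H(p)$. If $H(p')$ is above $H(p)$, it crosses $L^+(p)$ and meets all these vertical leaves, up to and including $V(\eta p)$. Hence $V(\eta p')$ comes strictly later. The other assertion is symmetric.

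Part (c) is a case of \cite[Lemma 2.29]{BFM}. Let $e$ be in the lozenge $L^+(p)$. Then $V(\eta p)$ meets the right half-leaf of $e$, and $H(p)$ meets its lower half-leaf. If $e$ were the upper left corner of a negative lozenge, these two leaves would both cross that lozenge, so they would intersect. They do not. The other cases are symmetric.
\end{proof}

\subsection{Currents and linking}

A \emph{current} is a $\Gamma$-invariant Radon measure on $\orb$. Multiplying by time identifies currents with finite invariant measures on $M$, and this identification respects weak convergence. We write $|\mu|$ for the mass of $\mu$ in $M$. If $\alpha$ is a primitive closed orbit with lift $p$, then $\delta_\alpha$ is the counting measure of $\Gamma p$.

Suppose that the flow is oriented, and let $Q:=\{(p,q)\mid p<q\}$. Fix a metric for which unstable lengths increase strictly along the flow. Send $(p,q)\in Q$ to the point of the orbit $p$ at which the strong unstable distance to the orbit $V(p)\cap H(q)$ equals $1$. This gives a continuous equivariant map
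\begin{equation}\label{eq:Phi}
 \Phi\colon Q\to\M .
\end{equation}
Hence $\Gamma$ acts freely and properly on $Q$, and we can define the \emph{linking number} of two currents by
\[
 I(\mu,\nu):=(\mu\otimes\nu)(Q/\Gamma)\in[0,\infty].
\]
By properness, if $U\times U'$ is a compact subset of $Q$, there is a constant $C(U,U')$ such that
\begin{equation}\label{eq:link}
 \mu(U)\,\nu(U')\le C(U,U')\,I(\mu,\nu).
\end{equation}

Suppose that $p$ is periodic and that $L^+(p)$ is a lozenge. Let $k$ generate the stabilizer of $p$. The strip of $L^+(p)$ between a vertical leaf and its image by $k$ is a fundamental domain for $k$, and it is relatively compact in $\orb$. Therefore
\begin{equation}\label{eq:finite}
 \text{for every periodic $q$, the set } \big(\Gamma q\cap L^+(p)\big)/\langle k\rangle \text{ is finite.}
\end{equation}
Its cardinality is the linking number of the two primitive closed orbits.

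\subsection{From free homotopy classes to strings}

\begin{defin}\label{def:string}
Let $g\in\Gamma$ be non-trivial and let $(p_n)_{n\ge0}$ be fixed points of $g$ such that $p_{n+1}=\eta p_n$, for a suitable choice of the two orientations. Let $\alpha_n$ be the closed orbit obtained as the quotient of the orbit $p_n$ by $g$. We call $(\alpha_n)$ a \emph{string} if $\ell(\alpha_n)\to\infty$.
\end{defin}

The next reduction is essentially in \cite{BF17}.

\begin{prop}\label{prop:reduction}
Up to finitely many exceptions, the closed orbits in a free homotopy class are the terms of even index in finitely many strings, each orbit being listed once.
\end{prop}

\begin{proof}
The closed orbits in the class of $g$ correspond to the fixed points of $g$ that are translated forward, taken modulo the centralizer of $g$. Consider the graph whose vertices are all the fixed points modulo the centralizer, and whose edges come from lozenges. It is connected and locally finite.

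An element that preserves both orientations and fixes one corner of a lozenge fixes the other. So all the fixed points of $g$ have the same orientation-preserving stabilizer, and the corresponding closed orbits have bounded multiplicity. A vertex is determined by its primitive orbit, its multiplicity and the direction of translation. By Theorem \ref{thm:facts}(3), only finitely many vertices are common corners of two lozenges sharing a side.

At any other vertex there are at most two lozenges, and they lie in opposite quadrants. The graph is therefore a finite graph together with finitely many rays, and each ray comes from a string. The direction of translation alternates along a ray, by Theorem \ref{thm:facts}(2).
\end{proof}

\section{The closure of a string}\label{sec:closure}

From here to Section \ref{sec:growth}, we fix a string. In the oriented cover all the $p_n$ have the same stabilizer. So the measures $\delta_{\alpha_n}$ are a fixed multiple of the projections of the measures of the primitive orbits in that cover. We may therefore assume that \emph{the flow is oriented and the $\alpha_n$ are primitive}. They are then pairwise distinct. After dropping finitely many terms, we may also assume that no $p_n$ lies on a branching leaf.

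We write $\nu_n:=\delta_{\alpha_n}$, so that $\nu_{n+1}=\eta_*\nu_n$. By Lemma \ref{lem:eta}(a) and \eqref{eq:finite},
\begin{equation}\label{eq:const}
 I(\nu_n,\nu_{n'})\text{ is finite and depends only on }n'-n .
\end{equation}
Let $K_j$ be the closure in $M$ of $\bigcup_{n\ge j}\alpha_n$, and let $K:=K_0$.

\begin{lem}\label{lem:quadrants}
Every periodic point $c\in\orb$ has a neighborhood in which $\wh K$ misses the open upper left and lower right quadrants of $c$.
\end{lem}

\begin{proof}
Let $q\in\Gamma p_n$ be in one of these quadrants, in a fixed box around $c$. One of the two generators $k$ of the stabilizer of $c$ increases both coordinates in that quadrant. Given $d$, if $q$ is close enough to $c$, then the points $q<kq<\dots<k^dq$ all lie in the box and are pairwise linked.

A non-trivial element of the stabilizer of $q$ increases one coordinate of $L^+(q)$ and decreases the other. So $kq,\dots,k^dq$ lie in distinct orbits of that stabilizer. Hence $d\le I(\nu_n,\nu_n)$, which does not depend on $n$. The quadrants are open, so the conclusion passes to the closure.
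\end{proof}

\begin{lem}\label{lem:nobranch}
The set $\wh K$ meets no branching leaf.
\end{lem}

\begin{proof}
Otherwise $\wh K$, being closed and invariant, contains the periodic point $c$ of a branching leaf. This point is a limit of points $q\in\Gamma p_n$ with $n\to\infty$. They are periodic, so they are not on the leaves of $c$. By Lemma \ref{lem:quadrants} they are eventually linked with $c$. Replacing $q$ by $\eta^{-1}q$ if necessary, we find $q\in\Gamma p_n$ with $n\ge1$ and $q<c$.

So $c$ lies in a positive lozenge. By Lemma \ref{lem:eta}(a), so do $\eta c$ and $\eta^{-1}c$ when they are defined. By Lemma \ref{lem:eta}(c), none of these points is a corner of a negative lozenge. This contradicts Theorem \ref{thm:facts}(3), because two lozenges that share a side have a common corner and are of opposite signs.
\end{proof}

\begin{prop}\label{prop:continuity}
The map $\eta$ is defined on all of $\wh K$, and it is a homeomorphism from $\wh K_j$ onto $\wh K_{j+1}$ for every $j$.
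\end{prop}

\begin{proof}
Let $a_i\in\bigcup_{n\geq j}\Gamma p_n$ and $b_i=\eta a_i$. By Theorem \ref{thm:facts}(5), one of these two sequences is bounded in $\orb$ if and only if the other is. So it is enough to show that $a_i\to a$ and $b_i\to b$ imply $b=\eta a$.

Let $\sigma\subset L^+(a)$ be a compact horizontal segment. For large $i$ it lies in $L^+(a_i)=L^-(b_i)$, so $H(b_i)$ meets the upper half-leaf of each point of $\sigma$. Suppose that on each of these half-leaves the intersection points go to infinity. Then a horizontal leaf that meets one of them meets all of them, which Theorem \ref{thm:facts}(4) forbids. So on one half-leaf a subsequence converges. Its limit lies on a leaf that is not separated from $H(b)$. By Lemma \ref{lem:nobranch}, it lies on $H(b)$.

Now let $e\in L^+(a)$, and apply this to short segments on the two sides of $e$. We find that $H(b)$ has points on both sides of $V(e)$, so it meets $V(e)$. In the same way, $V(b)$ meets $H(e)$. Since $e<b_i$, there is a rectangle with lower left corner $e$ and upper right corner $b$. It is non-degenerate, because the same holds for all points near $e$. Thus $L^+(a)\subset L^-(b)$, and the opposite inclusion is symmetric.
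\end{proof}

In particular, $\eta$ is an equivariant homeomorphism of $\bigcap_j\wh K_j$, so it permutes the minimal subsets of $\bigcap_j K_j$. By Lemma \ref{lem:eta}(b), its even powers locally preserve the order in each coordinate.

\section{Unlinked sets}\label{sec:unlinked}

An invariant set $X$ is \emph{unlinked} if no two points of $\wh X$ are linked. The closure of an unlinked set is unlinked. We show here that such sets have the finiteness properties of geodesic laminations.

\subsection{Exceptional minimal sets}\label{subsec:exceptional}

Let $X$ be an unlinked exceptional minimal set. The set $\wh X$ has no isolated point. It meets no periodic leaf, so it is totally disconnected by Theorem \ref{thm:facts}(1).

Let $B$ be a small box that meets $\wh X$. The function $s-t$ embeds $\wh X\cap B$ in $\R$, isometrically for the distance $|\Delta s|+|\Delta t|$. We write $\prec$ for the resulting order. If $u\prec u'$, they are the upper left and lower right corners of a rectangle $R(u,u')$. This rectangle contains every point of $B$ that is linked with neither $u$ nor $u'$ and whose value of $s-t$ lies between theirs.

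An \emph{interval} is a non-empty, compact, open and order-convex subset of $\wh X\cap B$. Fix an interval $J$. It is a cross-section of $X$, and the first return map $f\colon J\to J$ is a minimal homeomorphism. We can split $J$ into finitely many intervals $J_i$, on each of which $f$ is given by one element of $\Gamma$. For $u\prec u'$ in $J_i$, this element sends $R(u,u')$ onto $R(fu,fu')$.

A \emph{gap} is a pair of consecutive points of $J$. The map $f$ is a bijection from the gaps inside the $J_i$ to the gaps inside the $fJ_i$. So the gaps are arranged in maximal sequences of successive images, which we call \emph{runs}. A \emph{boundary point} is a point of $\wh X$ that is isolated on one side for the local order.

\begin{lem}\label{lem:gaps}
\begin{enumerate}[(a)]
\item There are finitely many runs, and none is infinite in both directions. The rectangles of a run that is infinite in the future are horizontal segments. Those of a run that is infinite in the past are vertical segments. We call these segments, without their endpoints, \emph{spikes}.
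\item There exist boundary points, and they are finite in number modulo $\Gamma$.
\item There is a box $B_X\subset B$ that meets $\wh X$, in which every point that is linked with no point of $\wh X$ lies in $\wh X$ or in a spike.
\end{enumerate}
\end{lem}

\begin{proof}
The rectangles of a run stay in a compact subset of $B$. The flow expands their heights exponentially in the future, and their widths in the past. So a run that is infinite in the future has height zero, and one that is infinite in the past has width zero. It follows that every run has an end. Only finitely many gaps lack a successor or a predecessor, and this proves (a).

The Cantor set $J$ has gaps. The orbit of a boundary point crosses $J$ at the endpoint of a gap, so (b) follows from (a).

For (c), choose $u_0\in J$ that is not a boundary point. The finite runs contain finitely many gaps in all. Near $u_0$, the values of $s-t$ lie between the extreme values on $J$ and avoid the ranges of those gaps. So a point near $u_0$ that is linked with no point of $J$ lies in $J$, or in the rectangle of a gap of an infinite run.
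\end{proof}

\subsection{A finiteness result}

\begin{prop}\label{prop:finite}
Let $Y\subset K$ be compact and invariant. Suppose that, for every minimal set $X\subset Y$, no point of $\wh X$ is linked with a point of $\wh Y$. Then $Y$ consists of finitely many minimal sets and finitely many other orbits. Each of the latter is asymptotic to a minimal set in the future and to one in the past.
\end{prop}

\begin{proof}
To each minimal set $X\subset Y$ we attach a box $B_X$, some spikes, and finitely many horizontal segments called \emph{entrances}.

If $X$ is exceptional, we take the box and the spikes of Lemma \ref{lem:gaps}. The entrances are the first spikes of the runs that are infinite in the future.

If $X$ is a closed orbit with lift $c$, we take a small box around $c$ given by Lemma \ref{lem:quadrants}. The spikes are the four half-leaves of $c$ in this box. The entrances are half-open fundamental domains for the stabilizer of $c$, at the outer ends of the two horizontal spikes.

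In both cases, every point of $(\wh Y\smallsetminus\wh X)\cap B_X$ lies in a spike, and the following hold.
\begin{enumerate}[(S1)]
\item Points of horizontal spikes converge uniformly to $X$ in the future. Points of vertical spikes do so in the past.
\item A horizontal leaf meets the vertical spikes of $X$ in at most one point.
\item An orbit that crosses a horizontal spike crosses an entrance at that time or earlier. No orbit crosses entrances twice.
\end{enumerate}
Only the last assertion needs a comment, for exceptional $X$. A horizontal spike is a component of the complement of $\wh X$ in its leaf. If an orbit crosses two entrances, then an element of $\Gamma$ sends one onto the other. One of the two gaps is then the image of the other by a positive power of $f$, so it is not the first gap of its run.

By (S1), no other minimal subset of $Y$ meets $B_X$. If $Y$ had infinitely many minimal subsets, a Hausdorff limit of distinct ones would contain a minimal set $X$, and they would eventually meet $B_X$. So there are finitely many.

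Consider an orbit of $Y$ that is not in a minimal set. It crosses the boxes $B_X$ at arbitrarily large positive times. By (S1), the crossings that are late enough cannot be in vertical spikes. So the orbit is asymptotic to a minimal set in the future, and it crosses an entrance. Symmetrically, it is asymptotic to a minimal set in the past.

It remains to see that an entrance contains finitely many points of $\wh Y$. Suppose that distinct points $a_i$ of $\wh Y$ in one entrance converge to $a$. The backward orbit of $a$ crosses some $B_X$. For large $i$, so does the backward orbit of $a_i$, and these crossings are distinct points of one horizontal leaf. They are not in $\wh X$. By (S3) they are not in horizontal spikes, and by (S2) at most one is in a vertical spike. This is a contradiction.
\end{proof}

\section{Attraction and self-similarity}\label{sec:attraction}

We say that a sequence of integers $n_i\to\infty$ \emph{approaches} a minimal set $X$ if the distance from $\alpha_{n_i}$ to $X$ tends to zero. The orbits $\alpha_{n_i}$ then follow orbits of $X$ for longer and longer times. By minimality, and since their periods tend to infinity,
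\begin{equation}\label{eq:infinite}
 \nu_{n_i}(U)\to\infty\quad\text{for every open set $U$ that meets }\wh X .
\end{equation}
By Proposition \ref{prop:continuity}, the sequence $n_i+j$ approaches $\eta^jX$.

\begin{lem}\label{lem:approach}
Suppose that $n_i$ approaches $X$.
\begin{enumerate}[(a)]
\item If $q_i\in\Gamma p_{n_i+j}$, with $j$ fixed, then no accumulation point of $(q_i)$ is linked with a point of $\wh X$.
\item The union of the sets $\eta^jX$ is unlinked, and $\eta^rX=X$ for some $r\ge1$.
\end{enumerate}
\end{lem}

\begin{proof}
If (a) failed, then \eqref{eq:link} and \eqref{eq:infinite} would contradict \eqref{eq:const}. Applying (a) to the shifted sequences shows that the union in (b) is unlinked. By Proposition \ref{prop:finite}, its closure has finitely many minimal subsets.
\end{proof}

\subsection{Attraction}

\begin{prop}\label{prop:attraction}
Let $P$ be an infinite arithmetic progression, and suppose that a subsequence of $P$ approaches $X$. There exist a multiple $r$ of the step of $P$, an element $\gamma\in\Gamma$, a point $b\in\wh X$, and a point $q\in\Gamma p_n$ with $n\in P$, such that
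\[
 h:=\gamma^{-1}\eta^r\quad\text{fixes $b$, and}\quad h^lq\to b\ \text{ as }l\to\infty .
\]
In particular, a subprogression of $P$ approaches $X$. If $X$ is a closed orbit, then $\Gamma$ contains $\Z^2$.
\end{prop}

\begin{proof}
\textbf{The exceptional case.} The map $\eta^2$ sends boundary points to boundary points. By Lemmas \ref{lem:gaps}(b) and \ref{lem:approach}(b), some $h=\gamma^{-1}\eta^r$ preserves $\wh X$ and fixes a boundary point $b$. We take $r$ even and divisible by the step of $P$. We may suppose that $b$ is isolated on the left, the other case being symmetric.

Let $u\in\wh X$ be close to $b$, with $b\prec u$. No open subset of $\wh X$ lies in a single leaf, because recurrence would make that leaf periodic. So the interior of $R(b,u)$ meets $\wh X$. It therefore contains a point $q\in\Gamma p_n$ with $n\in P$.

We claim that $hu\prec u$. If not, Lemma \ref{lem:eta}(b) shows that $h^{-1}$ sends $R(b,u)\cap\Gamma p_{n'}$ into $R(b,u)\cap\Gamma p_{n'-r}$ for each $n'\ge r$. Iterating, we find that $R(b,u)$ meets $\Gamma p_0\cup\dots\cup\Gamma p_{r-1}$. This closed set does not contain $b$, so this is impossible for $u$ close to $b$.

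The claim holds for all such $u$. Hence $h^lu\to b$, and
\begin{equation}\label{eq:sink1}
 h^l\big(R(b,u)\cap\wh K\big)\subset R(b,h^lu).
\end{equation}

\textbf{The periodic case.} Let $b$ be a lift of $X$, and let $k$ generate its stabilizer. Choose $h_0=\gamma^{-1}\eta^r$ fixing $b$, with $r$ divisible by the step of $P$. The points $b$ and $\eta^rb=\gamma b$ have the same stabilizer, so $\gamma$ normalizes $\langle k\rangle$. After squaring, $\gamma$ and $h_0$ commute with $k$. As $\gamma^jb=\eta^{jr}b\ne b$ for $j\neq0$, the elements $\gamma$ and $k$ generate $\Z^2$.

Along a subsequence of $P$ that is constant modulo $r$, there are points of $\Gamma p_n$ that converge to $b$. By Lemma \ref{lem:quadrants}, we may suppose that they all lie in $L^+(b)$; the case of $L^-(b)$ is symmetric. Note that $L^+(b)$ is a lozenge by Proposition \ref{prop:continuity}.

The map $h_0$ is a bijection from $L^+(b)\cap\Gamma p_n$ to $L^+(b)\cap\Gamma p_{n+r}$. By \eqref{eq:finite}, these sets are finite modulo $k$. So there is one point $q\in L^+(b)\cap\Gamma p_n$, with $n\in P$, such that the points $k^jh_0^l q$ with $l\ge1$ accumulate on $b$. Choose $h_1=k^jh_0^l$ such that
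\[
 h_1q<q\quad\text{and}\quad h_1q<kq .
\]
The relation $<$ is transitive in the box $L^+(b)$, and $h_1$ and $k$ preserve it. By induction, $h_1^lq<k^iq$ for $l\geq1$ and $0\le i\le l$. Setting $h:=k^{-1}h_1^2$, we get
\begin{equation}\label{eq:sink2}
 h^lq<k^lq\quad\text{and}\quad h^lq<k^{-l}q .
\end{equation}
One coordinate of $k^lq$ tends to zero, and so does the other coordinate of $k^{-l}q$. Hence $h^lq\to b$.
\end{proof}

\subsection{Self-similarity}

For a closed invariant set $Z\subset\orb$, let $\LC(Z)$ be the space of locally constant functions on $Z$ with compact support. We write $F\simeq F'$ if $F-F'$ is a finite sum of functions $G\circ g-G$, with $G\in\LC(Z)$ and $g\in\Gamma$. Two such functions have the same integral against any current on $Z$.

\begin{prop}\label{prop:selfsimilar}
Let $X$ be an exceptional minimal set approached by some sequence. Then $X$ has a unique invariant probability measure $m_X$, and its entropy is zero. Moreover, there exist $r\ge1$, an algebraic unit $\Lambda>1$, and a non-zero function $\psi\ge0$ in $\LC(\wh X)$, such that
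\[
 \eta^r_*m_X=\Lambda m_X\qquad\text{and}\qquad\psi\circ\eta^r\simeq\Lambda\psi .
\]
\end{prop}

\begin{proof}
Let $h$ and $b$ be as in the previous proof. If $J$ is a small interval with left end $b$, then $hJ$ is an interval strictly contained in $J$, and the intervals $h^lJ$ shrink to $b$.

\textbf{The return map is self-induced.} There is a continuous equivariant map $\zeta$ from the lift of $X$ to $\M$ to itself that sends each orbit $p$ into the orbit $\eta^rp$. Indeed, such a map is a section of a principal $\R$-bundle over $X$. Write
\[
 \zeta(\phi^tx)=\phi^{a(x,t)}\zeta(x).
\]
Composing $\zeta$ with a similar map for $\eta^{-r}$ moves each point a bounded time along its orbit. So $|a(x,t)|\to\infty$ uniformly as $t\to\infty$. Since $X$ is connected, the sign of $a(x,t)$ is constant for large $t$. Replacing $h$ by $h^2$, we make it positive.

Now take $J$ so small that its return times are very large. Then $h$ preserves the time order of the crossings of $J$ by any orbit. So $h$ conjugates the return map $f$ of $J$ to the return map of $hJ$. Replacing $h$ by a power, we may suppose that each return to $hJ$ takes at least two iterates of $f$.

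\textbf{A transition matrix.} Say that two points of $J$ are \emph{$d$-close} if their images by $f^j$ lie in the same $J_i$ for each $|j|\le d$. The classes of this relation are open and closed. Their diameters tend to zero as $d\to\infty$, because no run is infinite in both directions.

The \emph{block} of $u\in J$ is the finite sequence $hu,fhu,\dots$, stopped just before its first return to $hJ$. Choose $d_0$ such that $d_0$-close points have blocks with the same length and the same itinerary through the $J_i$.

Let $d\ge2d_0$, and let $u,u'$ be $d$-close. The itineraries of $hu$ and $hu'$ agree on the present block, and on $d-d_0$ blocks before it and after it. Each block has length at least two. So corresponding points of the blocks of $u$ and $u'$ are again $d$-close.

Let $E_1,\dots,E_e$ be the classes of $d$-close points. For $u\in E_j$, the number $A_{ij}$ of visits of the block of $u$ to $E_i$ depends only on $i$ and $j$. Cutting $J$ into the blocks, we get
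\begin{equation}\label{eq:matrix}
 \mathbf 1_{E_i}\simeq\sum_jA_{ij}\mathbf 1_{hE_j}.
\end{equation}
The matrix $A^l$ counts in the same way the visits made between two returns to $h^lJ$. The corresponding return times tend to infinity and $f$ is minimal, so $A^l$ is positive for large $l$. Let $\Lambda$ be the Perron eigenvalue of $A$.

\textbf{Invariant measures.} Let $m$ be a non-zero current on $\wh X$, and set $v_l:=(m(h^lE_i))_i$. Applying $h^l$ to \eqref{eq:matrix} gives $v_l=Av_{l+1}$. So each $v_l$ lies in the image of the positive cone by every power of $A$, and it is a Perron eigenvector. As $d$ can be arbitrarily large, this determines $m$ up to a factor.

We also get $m(J)=\Lambda\,m(hJ)$. Therefore $\Lambda>1$ and $\eta^r_*m=h_*m=\Lambda m$. The entropy of $f$ is finite. By Abramov's formula, passing to the return map of $hJ$ multiplies it by $\Lambda$. The two maps are conjugate, so it is zero.

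Let $(w_i)$ be a positive left eigenvector of $A$, and set $\psi:=\sum w_i\mathbf 1_{E_i}$. By \eqref{eq:matrix}, we have $\psi\circ\eta^r\simeq\psi\circ h\simeq\Lambda\psi$.

\textbf{The eigenvalue is a unit.} The measures of the compact open subsets of $\wh X$ generate a subgroup of $\R$ that is invariant under multiplication by $\Lambda$ and by $\Lambda^{-1}$. It is enough to show that this group is finitely generated. It is generated by $m(J)$ and by the measures of the parts of $J$ to the left of the gaps. From a gap in $J_i$ to its successor, this measure changes by an amount that depends only on $i$. There are finitely many runs, so we are done.
\end{proof}

The conclusion remains true when $(r,\Lambda)$ is replaced by $(jr,\Lambda^j)$.

\section{Growth of a string}\label{sec:growth}

For an arithmetic progression $P$, let $Y(P)\subset K$ be the set of accumulation points of the orbits $\alpha_n$ as $n\to\infty$ in $P$.

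\begin{lem}\label{lem:progression}
There is a progression $P$ that approaches every minimal subset of $Y(P)$.
\end{lem}

\begin{proof}
If not, Proposition \ref{prop:attraction} gives progressions $P_0\supset P_1\supset\cdots$ and minimal sets $X_i$ that are approached by $P_i$ but not by $P_{i-1}$. These sets are distinct. Any two are approached by a common sequence, so their union is unlinked by Lemma \ref{lem:approach}(a). Its closure contradicts Proposition \ref{prop:finite}.
\end{proof}

Fix such a progression, and set $Y:=Y(P)$. By Lemma \ref{lem:approach}(a), Proposition \ref{prop:finite} applies to $Y$. The set $\wh Y$ is preserved by a power of $\eta$. So we can choose a multiple $r$ of the step of $P$ such that $\eta^r$ preserves each minimal subset of $Y$ and each of its other orbits. We also ask that Proposition \ref{prop:selfsimilar} hold with this $r$ for each exceptional minimal subset. We now replace $P$ by a subprogression of step $r$, and keep the same set $Y$.

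The set $\wh K$ is the union of a countable set and of finitely many sets $\eta^j\wh X$, with $X\subset Y$ minimal. It is thus zero-dimensional, as a countable union of closed zero-dimensional sets. So for each minimal $X\subset Y$, every function in $\LC(\wh X)$ extends to a function in $\LC(\wh K)$ that vanishes on the lifts of the other minimal subsets of $Y$.

\begin{lem}\label{lem:constant}
If $F\in\LC(\wh K)$ vanishes on the lifts of all the minimal subsets of $Y$, then $\nu_n(F)$ is constant for large $n\in P$.
\end{lem}

\begin{proof}
If $F$ vanishes on all of $\wh Y$, then $\nu_n(F)=0$ for large $n\in P$. In general, $F$ is non-zero at finitely many points of $\wh Y$, and they are isolated in $\wh Y$, by Proposition \ref{prop:finite}. So we may suppose that $F$ is, on $\wh Y$, the indicator of one point $a$.

Write $\eta^ra=\gamma a$. Then $F\circ\gamma^{-1}\eta^r-F$ vanishes on $\wh Y$, and its integral against $\nu_n$ is $\nu_{n+r}(F)-\nu_n(F)$.
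\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:string}]
Let $X\subset Y$ be minimal, with invariant probability measure $m_X$. If $X$ is exceptional, let $\psi_X$ and $\Lambda_X$ be given by Proposition \ref{prop:selfsimilar}. If $X$ is a closed orbit, let $\psi_X$ be the indicator of one lift, and set $\Lambda_X=1$. In both cases, $\psi_X\circ\eta^r\simeq\Lambda_X\psi_X$ on $\wh X$.

Extend $\psi_X$, and the functions that appear in this relation, to $\wh K$ as above. Then $\psi_X\circ\eta^r-\Lambda_X\psi_X\simeq F$ on $\wh K$, for a function $F$ as in Lemma \ref{lem:constant}. So there is a constant $d_X$ such that
\[
 \nu_{n+r}(\psi_X)=\Lambda_X\,\nu_n(\psi_X)+d_X\qquad\text{for large }n\in P .
\]
We can take the extension of $\psi_X$ non-negative, so that $\nu_n(\psi_X)\to\infty$ by \eqref{eq:infinite}. Hence there is $\kappa_X>0$ such that, for large $n\in P$,
\begin{equation}\label{eq:growth}
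 \nu_n(\psi_X)=\begin{cases}\kappa_X\Lambda_X^{n/r}+\text{const}&\text{if $X$ is exceptional,}\\ \kappa_Xn+\text{const}&\text{if $X$ is a closed orbit.}\end{cases}
\end{equation}

Let $\lambda:=\max_X\Lambda_X^{1/r}$. Set $s_n:=\lambda^n$ if $\lambda>1$, and $s_n:=n$ otherwise.

Every invariant measure on $Y$ is a combination of the $m_X$, because the other orbits are not recurrent. In particular, every limit of $\nu_n/\ell(\alpha_n)$ along $P$ gives a positive integral to some $\psi_X$. By \eqref{eq:growth}, it follows that $\ell(\alpha_n)=O(s_n)$ along $P$.

So the measures $\nu_n/s_n$, $n\in P$, are bounded. In any limit, the coefficient of $m_X$ is
\[
 \frac{1}{m_X(\psi_X)}\lim_{n\in P}\frac{\nu_n(\psi_X)}{s_n}.
\]
It is non-zero exactly when $\Lambda_X=\lambda^r$. Hence $\nu_n/s_n$ converges along $P$ to a non-zero current $m$. By Proposition \ref{prop:continuity}, it converges along $P+j$ to $\lambda^{-j}\eta^j_*m$.

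The sets $\eta^jX$ are minimal sets approached by a sequence, and they are of the same kind as $X$. Propositions \ref{prop:attraction} and \ref{prop:selfsimilar} give the remaining assertions. All of them are preserved when we project from the oriented cover.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Proposition \ref{prop:reduction}, and then Theorem \ref{thm:string} with $r$ even. Up to finitely many orbits, the class is a finite disjoint union of sequences $(\beta_i)$ such that $\delta_{\beta_i}/\ell(\beta_i)$ converges to a measure of zero entropy. For each of them, either $\ell(\beta_i)\sim a\Lambda^i$ with $\Lambda>1$, or $\ell(\beta_i)\sim ai$, where $a>0$.

The number of terms of period at most $T$ is $\log T/\log\Lambda+O(1)$ in the first case, and it is asymptotic to $T/a$ in the second. Summing gives the formula for $N(T)$. The proportion of each sequence has a limit, so $\mu_T$ converges to a finite convex combination of measures of zero entropy.
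\end{proof}

\begin{rem}\label{rem:examples}
An orbit equivalence changes periods by bounded factors. So it preserves the alternative in Theorem \ref{thm:string}, as well as the number $\lambda$.

The first case occurs in Fenley's examples on hyperbolic manifolds. For the second, take a Handel--Thurston flow \cite{HT}, obtained by cutting a geodesic flow along the torus above a separating simple closed geodesic and regluing with a shear. This flow is skewed. The torus consists of two closed orbits $\beta,\beta'$, exchanged by $\eta$, and of two annuli that project to their lozenges. A closed orbit that crosses the torus has a cyclic centralizer, so it starts a string. The numbers $I(\delta_\beta+\delta_{\beta'},\nu_n)$ are constant, so each minimal set approached by the string lies in one of the two pieces. In a lift of a piece, $\eta^2$ is the deck transformation given by the fiber, so it preserves currents. By Proposition \ref{prop:selfsimilar}, none of these minimal sets is exceptional.
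\end{rem}

\section{Skewed flows on hyperbolic manifolds}\label{sec:hyp}

For an oriented skewed flow, the orbit space has the following model \cite{Barbot,Fen94,Thurston}:
\[
 \orb=\{(x,y)\in\R^2\mid x<y<x+1\},\qquad\eta(x,y)=(y,x+1).
\]
The group $\Gamma$ acts diagonally, by homeomorphisms of $\R$ that commute with $x\mapsto x+1$. We have $(x,y)<(x',y')$ exactly when $x<x'<y<y'<x+1$. The quotient $\orb/\langle\eta\rangle$ is the set of \emph{chords} $\{x,y\}$ of the circle $\R/\Z$, and two chords cross if and only if they have linked lifts.

In this section $M$ is hyperbolic. Then no closed orbit $\alpha$ is periodic under $\eta$, and the class of $\alpha$ consists of the orbits $\eta^{2n}\alpha$, $n\in\Z$ \cite{Fen94}.

Choose a minimal set $X$ approached by one string $(\eta^n\alpha)_{n\ge0}$. It is exceptional, by Lemma \ref{lem:approach}(b). With $r$ and $\Lambda$ as in Proposition \ref{prop:selfsimilar}, set
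\[
 X^+:=\bigcup_{j=0}^{r-1}\eta^jX,\qquad\lambda_+:=\Lambda^{1/r},\qquad\mu^+:=\sum_{j=0}^{r-1}\lambda_+^{-j}\eta^j_*m_X .
\]
The set $X^+$ is unlinked and $\eta$-invariant. It is the support of $\mu^+$, and $\eta_*\mu^+=\lambda_+\mu^+$.

Reversing both orientations exchanges $\eta$ and $\eta^{-1}$. We obtain in the same way $X^-$, $\lambda_->1$ and $\mu^-$, with $\eta_*\mu^-=\lambda_-^{-1}\mu^-$. The sets $X^+$ and $X^-$ are disjoint. Indeed, a power of $\eta$ would multiply the current of a common minimal subset by a factor both larger and smaller than one.

\begin{lem}\label{lem:filling}
Every point of $\orb$ is linked with a point of $\wh X^+$, or lies on a leaf that meets $\wh X^+$. The same holds for $\wh X^-$.
\end{lem}

\begin{proof}
Let $W$ be the set of points for which both conditions fail, and suppose that it is not empty. It is invariant under $\Gamma$ and $\eta$.

We first show that $W$ is closed. A limit $w$ of points of $W$ is linked with no point of $\wh X^+$. If a leaf of $w$ met $\wh X^+$, then the orbit of $w$ would cross a box $B_{X'}$, for some minimal $X'\subset X^+$. So would the orbits of nearby points of $W$. This contradicts Lemma \ref{lem:gaps}(c), since spikes lie on leaves that meet $\wh X^+$.

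Let $\mathcal L$ be the set of chords of $\wh X^+$. A chord belongs to $W$ when it neither crosses nor shares an endpoint with a chord of $\mathcal L$. Among the points of the circle that are not endpoints of $\mathcal L$, not being separated by a chord of $\mathcal L$ is an equivalence relation. The chords of $W$ are those that join equivalent points. A class with at least two points is closed, because $W$ is closed, and it is not the whole circle.

Let $D\subset W$ be the set of lifts of the chords that join the two ends of a complementary interval of such a class. It is non-empty and invariant under $\Gamma$ and $\eta$.

Suppose that distinct points $w_i\in D$ converge to a point $w$, necessarily in $W$. The complementary intervals of one closed set have lengths tending to zero. So for large $i$, the chords $w_i$ and $w$ belong to different classes, and a chord of $\mathcal L$ separates them. These chords of $\mathcal L$ converge to $w$. Thus $w\in\wh X^+$, which is absurd.

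So $D$ is closed and discrete. It projects to finitely many closed orbits, which are permuted by $\eta$. This is a contradiction.
\end{proof}

\begin{lem}\label{lem:comparison}
There is a constant $C$ such that, for all currents $\mu$ and $\nu$,
\[
 I(\mu,\nu)\le C|\mu||\nu|\qquad\text{and}\qquad|\nu|\le C\big(I(\nu,\mu^+)+I(\nu,\mu^-)\big).
\]
The functions $I(\cdot,\mu^\pm)$ are lower semicontinuous. If $I(\nu,\mu^\pm)=0$, then $\nu$ is carried by $X^\pm$.
\end{lem}

\begin{proof}
Let $p=(x,y)$ and $q=(x',y')$, with $p<q$. Suppose that the point $\Phi(p,q)$ of \eqref{eq:Phi} stays in a compact set. Then $(x,y,y')$ stays in a compact subset of $\{x<y<y'<x+1\}$. Since $x\le x'\le y$, both $p$ and $q$ stay in a compact subset of $\orb$. As $M$ is compact, this gives the first inequality.

Lower semicontinuity holds because $Q$ is open in $\orb\times\orb$.

Suppose that $I(\nu,\mu^+)=0$. By \eqref{eq:link}, Lemma \ref{lem:eta}(a) and the $\eta$-invariance of $X^+$, no point of the support of $\nu$ is linked with a point of $\wh X^+$. By Lemma \ref{lem:filling}, each orbit of this support is asymptotic to $X^+$ in one direction. By Poincar\'e recurrence, $\nu$ is carried by $X^+$. The same holds for $X^-$.

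Finally, $I(\cdot,\mu^+)+I(\cdot,\mu^-)$ is positive and lower semicontinuous on the compact set of invariant probability measures. This gives the second inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hyperbolic}]
The form $I$ is invariant under $\eta$, and $0<I(\mu^-,\mu^+)<\infty$ by Lemma \ref{lem:comparison}. Hence $\lambda_+=\lambda_-$, and we call this number $\lambda$.

Let $\alpha$ be any closed orbit. We have
\begin{equation}\label{eq:scaling}
 I(\delta_{\eta^n\alpha},\mu^\pm)=\lambda^{\mp n}I(\delta_\alpha,\mu^\pm)>0\qquad\text{for all }n\in\Z .
\end{equation}
By Lemma \ref{lem:comparison}, the period $\ell(\eta^n\alpha)$ is comparable to
\[
 \lambda^nI(\delta_\alpha,\mu^-)+\lambda^{-n}I(\delta_\alpha,\mu^+),
\]
with constants that depend only on the flow. If $\alpha$ is a shortest orbit in its class, the two coefficients are uniformly comparable. So $\ell(\eta^n\alpha)$ is uniformly comparable to $\ell_0\lambda^{|n|}$.

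For $T\ge\ell_0$, the number of even $n\ge0$ with $\ell(\eta^n\alpha)\le T$ is therefore
\[
 \frac{\log(T/\ell_0)}{2\log\lambda}+O(1),
\]
with a uniform error. The same holds for even $n<0$, and this gives the estimate of $N(T)$.

By \eqref{eq:scaling} and Lemma \ref{lem:comparison}, every limit of $\delta_{\eta^n\alpha}/\ell(\eta^n\alpha)$ as $n\to\pm\infty$ is carried by $X^\pm$. So the limit of $\mu_T$ gives mass $1/2$ to each of these sets.
\end{proof}

\section{The number of free homotopy classes}\label{sec:classes}

Let $\flot$ be as in Theorem \ref{thm:classes}, and let $m$ be its measure of maximal entropy. This measure is ergodic and has full support, and as a current it has no atom. Let $\pi(T)$ be the number of primitive closed orbits of period at most $T$. Then $\pi(T)\sim e^{\htop T}/(\htop T)$, and the multiply covered orbits are negligible \cite{Margulis,PP}. So it is enough to find $(1-o(1))\pi(T)$ of these primitive orbits in distinct classes.

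The average of the measures $\delta_\alpha/T$ over these orbits converges to $m$ \cite{Bowen}. By ergodicity, so does the average over any subset of positive proportion. Hence:
\begin{quote}
$(*)$ Given a neighborhood of $m$, it contains $\delta_\alpha/T$ for all but $o(\pi(T))$ of the primitive orbits $\alpha$ of period at most $T$.
\end{quote}

\begin{lem}\label{lem:atom}
Suppose that the flow is skewed. If a sequence of currents $\sigma_i$ converges to $m$, and if $j_i\ge1$, then $\eta^{j_i}_*\sigma_i$ does not converge to $m$.
\end{lem}

\begin{proof}
Since $M$ is not Seifert fibered, there is an infinite free homotopy class \cite{BF17}, and hence a string. Let $h=\gamma^{-1}\eta^r$ and $b$ be given by Proposition \ref{prop:attraction}. Here $h$ is defined on all of $\orb$, and it preserves the order in each coordinate. So there is a non-empty open set $U$ such that $h^lU$ shrinks to $b$. We take the interior of $R(b,u)$ in the case of \eqref{eq:sink1}, and $\{e\in L^+(b)\mid e<q\}$ in the case of \eqref{eq:sink2}.

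Suppose that $\eta^{j_i}_*\sigma_i\to m$. If $j_i$ takes a value $j$ infinitely often, then $\eta^j_*m=m$, and we replace $(\sigma_i,j_i)$ by $(m,ij)$. So we may assume that $j_i=l_ir+j$, with $j$ fixed and $l_i\to\infty$.

The current $\eta^j_*m$ has full support. Hence there is $\varepsilon>0$ such that $\eta^j_*\sigma_i(U)\ge\varepsilon$ for large $i$. Then $\eta^{j_i}_*\sigma_i(h^{l_i}U)\ge\varepsilon$, and $m$ has an atom at $b$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:classes}]
The flow is either orbit equivalent to a suspension, or skewed, or not $\R$-covered \cite{Barbot,Fen94}. In the first case there is no lozenge, so each closed orbit is alone in its class.

If the flow is not $\R$-covered, there are lozenges of both signs, by Theorem \ref{thm:facts}(3). By $(*)$, all but $o(\pi(T))$ orbits have a lift in a positive lozenge and a lift in a negative one. By Lemma \ref{lem:eta}(c), such an orbit is not a corner. So it is alone in its class.

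Suppose now that the flow is skewed. Let $\alpha$ be a primitive orbit of period at most $T$. Its \emph{successor} is the first orbit $\eta^j\alpha$, $j\ge1$, of period at most $T$, if there is one. Distinct orbits have distinct successors.

Suppose that a positive proportion of the orbits have a successor, along a sequence $T_i\to\infty$. By $(*)$, we can choose for each $i$ an orbit and its successor whose measures, divided by $T_i$, both converge to $m$. This contradicts Lemma \ref{lem:atom}. So $(1-o(1))\pi(T)$ orbits have no successor. They lie in distinct orbits of $\eta$, and therefore in distinct classes.
\end{proof}

\subsection{Some open questions}

Theorem \ref{thm:string} shows that linear growth requires an essential torus, but we have not read the alternative off the JSJ decomposition. \emph{Does a string grow exponentially exactly when its orbits cannot be homotoped off the atoroidal pieces?}

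The number $\lambda$ of Theorem \ref{thm:hyperbolic} is an invariant of orbit equivalence. \emph{Which algebraic units occur?}

Finally, we used in Section \ref{sec:closure} that the foliations have no singularity. \emph{Do Theorems \ref{thm:main} and \ref{thm:string} hold for pseudo-Anosov flows?}

\end{document}
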